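# Performance of Random Walks in Arbitrary One-Hop Replication Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a one-hop replication network, a search ends as soon as it reaches its destination or a neighbor of it. Rodero-Merino, Fernández Anta, López and Cholvi estimated the length and duration of random walk searches with a mean-field model. That model assumes good conductance and independent degrees, and it has no error guarantee.

We prove a formula for the average search length on every connected network. It has a local term, given by capacities in balls of bounded radius, and a term given by the small Laplacian eigenvalues. Its error bound involves no assumption on mixing or on large degrees. It also holds for the walk that avoids its previous node, provided that all degrees are at least three. From it we obtain a necessary and sufficient condition for the local structure of a network to determine the search length, and the sharp worst-case error of the mean-field estimate. We also prove that the load on each node is asymptotically proportional to its degree, even in poorly connected networks. This yields the search duration and the load limit.

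## 1. Introduction

Random walks let a network look for resources without routing tables. A designer who uses them needs to know how many hops a search takes, how long it lasts, and how many searches the network can sustain.

**One-hop Replication.** When nodes index the resources of their neighbors, a walk *covers* all the nodes adjacent to those it visits. Rodero-Merino et al. [1] gave recursions for the coverage in terms of the degree distribution, and combined the resulting search length with queuing theory. They considered the *pure* random walk and the *avoiding* (non-backtracking) walk. Their derivation treats successive hops as nearly independent samples. It matches their simulations on random networks, but not on preferential attachment networks or tori.

**Previous Work.** Search with replication was studied on power-law networks in [2,3], and Cooper and Frieze [4] found its cover time on preferential attachment networks.

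For rapidly mixing reversible chains, the hitting time of a small set is known to be nearly exponential, with a mean governed by a capacity [5,6]. This principle describes the unvisited nodes of random regular graphs [7,8]. The most general result of this kind that we know is due to Dereich [9]. He obtains the limit law of the visits of a reversible walk to the neighborhood of a random node. He assumes a mixing bound, together with a strengthened local convergence that lets the network be coupled with its limit along a walk run for a mixing time. Such limit laws do not by themselves give means, and they leave out slowly mixing networks.

Without replication, the average length of a pure walk search is the average degree times the trace of the pseudoinverse of the Laplacian, by the commute time identity [10]. Replication breaks this identity, since each destination has its own absorbing set. For avoiding walks on general graphs, there are linear systems for hitting times [11], worst-case bounds [12], and comparisons with reversible chains [13].

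**Our Contributions.**

- *Average search length.* Theorem 1 gives a two-term formula with a universal error bound. Its local term is computed in balls whose radius depends only on the accuracy required.
- *Limits of local prediction.* Theorem 2 gives the asymptotic search length along every locally convergent sequence of sparse networks. The local prediction is finite and correct exactly when the inverse Laplacian eigenvalues are uniformly integrable. Otherwise we identify the excess. Theorem 3 gives the coverage under the same condition.
- *Accuracy of the mean-field model.* Under the assumptions of [1] and with minimum degree $\delta\ge3$, its large-network estimate is exact for the avoiding walk. For the pure walk it is always too small, by a factor of at most $1+1/(\delta(\delta-2))$, and this bound is attained (Theorem 4).
- *Load and duration.* Theorem 5 shows that load is proportional to degree, up to an error of order $n^{-1/4}$, without any connectivity assumption beyond connectedness.

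The main new step is an inequality (Lemma 3) showing that, on average over destinations, replication has little effect on the slow modes of any network.

Section 2 studies search length and coverage. Section 3 deals with load and duration, and Section 4 concludes.

## 2. Analysis of Random Walks

### 2.1 Model and Assumptions

The network is a connected simple graph $G=(V,E)$ with $n\ge2$ nodes. Node $x$ has degree $k_x$, and $d=\sum_xk_x=n\bar k$. We write $e_x$ for the unit vector at $x$ and $\nu$ for the uniform probability vector.

The pure walk moves to a uniformly chosen neighbor. The avoiding walk does the same, except that after its first hop it excludes the node it came from. **Whenever we consider the avoiding walk, we assume that all degrees are at least 3.** It is then an irreducible chain on directed links [14], so its hitting times have finite means.

Let $A_v$ consist of $v$ and its neighbors. A search for $v$ by a walk $(X_l)$ has length $\tau_v=\min\{l\ge0:X_l\in A_v\}$. Source and destination are independent and uniform. The average search length is $\bar l$, and $C^l=\sum_v\mathbb P(\tau_v\le l)$ is the expected coverage. Restricting this sum to nodes of degree $k$ gives $C_k^l$.

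**The Associated Electrical Network.** Put $b_x=0$ for the pure walk and $b_x=1/k_x$ for the avoiding walk. Give the link $xy$ the resistance
$$r_{xy}=1-b_x-b_y\in[1/3,1].$$
Let $L$ be the corresponding Laplacian, so that
$$\mathcal E(f)=f^TLf=\sum_{xy\in E}\frac{(f(x)-f(y))^2}{r_{xy}}.$$
Its eigenvalues are $0=\mu_1<\mu_2\le\dots\le\mu_n$, with orthonormal eigenvectors $\psi_i$. Its pseudoinverse is $L^+$.

For a destination $v$, define $r^v_{xy}$, $L_v$ and $\mathcal E_v$ in the same way, with $b_x$ replaced by $0$ for $x\in A_v$. Then $\mathcal E/3\le\mathcal E_v\le\mathcal E$. For the pure walk, $L_v=L$ is the usual graph Laplacian.

For $s>0$, set
$$\operatorname{cap}_s(v)=\min\{\mathcal E_v(f)+s\|f\|_2^2:\ f=1\text{ on }A_v\}.$$
Define $\operatorname{cap}_{s,R}(v)$ by requiring also that $f$ vanish at distance greater than $R\ge1$ from $v$. This quantity depends only on the ball of radius $R+2$ around $v$, and it is at least $s$. Finally, let
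$$S(s)=\sum_{i\ge2}\frac{s}{\mu_i(\mu_i+s)},\qquad \eta(s)=\sum_{i\ge2}\frac{s}{\mu_i+s}.$$

### 2.2 Number of Visits

We first express both walks in electrical terms. For the pure walk this is classical [6]. For the avoiding walk, we eliminate the directed links as in the weighted Ihara–Bass formulas [15,16].

Fix $v$ and $z\ge0$. Put $\zeta=1/(1+z)$ and $a_x=k_x(1+z-zb_x)$. Define $L_{v,z}$ like $L_v$, with $b_xk_x/a_x$ in place of $b_x$. In particular, $L_{v,0}=L_v$.

**Lemma 1.** *Given $c:V\to\mathbb R$, let $\phi$ vanish on $A_v$ and satisfy $(L_{v,z}\phi)(x)+z\zeta a_x\phi(x)=a_xc(x)$ elsewhere. For every source $x\notin A_v$,*
$$\mathbb E_x\sum_{l<\tau_v}\zeta^lc(X_l)=(1-z\zeta b_x)\,\phi(x)+b_xc(x).$$

*Proof.* The linear system for $\phi$ is positive definite, so its solution is unique. For the pure walk, it is the equation obtained by conditioning on the first hop.

For the avoiding walk, let $h(x,y)$ be the expected sum for a walk that starts at $y$ and may not move first to $x$. Thus $h(x,y)=0$ for $y\in A_v$. Put $H_y=\sum_{x\sim y}h(y,x)$ and $J_{xy}=h(x,y)-h(y,x)$. For $y\notin A_v$,
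$$h(x,y)=c(y)+\zeta\,\frac{H_y-h(y,x)}{k_y-1}.\tag{1}$$
Since $a_y-1=(1+z)(k_y-1)$, this can be written as
$$h(x,y)=\phi(y)+\frac{J_{xy}}{a_y},\qquad\text{where }\ \phi(y):=\frac{(a_y-1)c(y)+H_y}{a_y}.$$
Set $\phi=0$ on $A_v$. Subtracting the expressions for the two directions of a link gives
$$J_{xy}\Big(1-\frac{1_{x\notin A_v}}{a_x}-\frac{1_{y\notin A_v}}{a_y}\Big)=\phi(y)-\phi(x).$$
Hence $\sum_{x\sim y}J_{xy}=(L_{v,z}\phi)(y)$. On the other hand, summing (1) over $x$ gives
$$\sum_{x\sim y}J_{xy}=k_yc(y)-z\zeta H_y=a_y\big(c(y)-z\zeta\phi(y)\big).$$
So $\phi$ solves the stated system. The expectation from source $y$ is $c(y)+\zeta H_y/k_y$, which equals the claimed expression. ∎

For $s\ge0$, let $w$ vanish on $A_v$ and solve $(L_v+s)w=\nu$ elsewhere. By the maximum principle, $w\ge0$. The vector $p=\nu-(L_v+s)w$ is supported on $A_v$, where
$$p(x)=\frac1n+\sum_{y\sim x,\ y\notin A_v}\frac{w(y)}{r^v_{xy}}.$$
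Its total mass is $|p|=1-sn\,\nu^Tw>0$. Define
$$q_s=\frac p{|p|},\qquad \rho_s(v)=\frac{\nu^Tw}{|p|}\ge0,\qquad f_s=\rho_s(v)-\frac w{|p|}.$$
We write $f_s^v$ when the destination needs to be shown.

**Lemma 2.** *The function $f_s$ has mean zero, equals $\rho_s(v)$ on $A_v$, and satisfies $(L_v+s)f_s=q_s-\nu$. The currents $I_{xy}=(f_s(x)-f_s(y))/r^v_{xy}$ on the links leaving $A_v$ are nonnegative and have sum at most 1. For $s>0$,*
$$\rho_s(v)=\frac1{\operatorname{cap}_s(v)}-\frac1{sn}.\tag{2}$$

*Proof.* The first two statements follow by substitution. For (2), the function $F=f_s+1/(sn)$ is constant on $A_v$ and satisfies $(L_v+s)F=q_s$. Therefore $F/F(v)$ is the minimizer that defines $\operatorname{cap}_s(v)$, and the minimum is $1/F(v)$. ∎

Let $M_j$ be the expected number of hops $l<\tau_v$ with $X_l=j$, averaged over source and destination. Apply Lemma 1 with $z=0$ and $c=e_j$. Since $L_v$ is symmetric, averaging $\phi$ over the source gives $k_jw(j)=k_j(\rho_0(v)-f_0^v(j))$. With $\bar\rho=\frac1n\sum_v\rho_0(v)$ and $\bar f=\frac1n\sum_vf_0^v$, we get
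$$0\le M_j-k_j\big(\bar\rho-\bar f(j)\big)\le\frac{b_j}n,\qquad \bar l=\sum_jM_j.\tag{3}$$

### 2.3 Average Search Length

**Theorem 1.** *Let $n^{-1/5}\le\varepsilon\le1$, $s=\varepsilon^4$ and $R=\lceil\varepsilon^{-5}\rceil$. On every connected network, and for either walk,*
$$\left|\ \frac{\bar l}{\bar k}-\sum_{v\in V}\frac1{\operatorname{cap}_{s,R}(v)}-S(s)\ \right|\le50\,\varepsilon\,\big(n+S(s)\big).$$

Eigenvalues above $\varepsilon$ contribute at most $\varepsilon^2n$ to $S(s)$, so only the bottom of the spectrum matters.

The proof needs three lemmas. To compare all destinations in the same electrical network, define
$$\xi_s^v=q_s+(L-L_v)f_s,\qquad\text{so that}\qquad (L+s)f_s=\xi_s^v-\nu.$$
The first lemma says that smooth functions cannot distinguish $\xi_s^v$ from $e_v$ for most $v$.

**Lemma 3.** *For every $s\ge0$ and every function $\psi$,*
$$\sum_v\big(\psi^T\xi_s^v-\psi(v)\big)^2\le16\,\mathcal E(\psi).$$

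*Proof.* The function $f_s$ is constant on $A_v$, and $r^v_{xy}-r_{xy}=b_x$ on a link from $x\in A_v$ to $y\notin A_v$. Hence
$$\psi^T\xi^v_s-\psi(v)=\sum_{x\sim v}q_s(x)\big(\psi(x)-\psi(v)\big)+\sum_{x\sim v}\ \sum_{y\sim x,\ y\notin A_v}I_{xy}\frac{b_x}{r_{xy}}\big(\psi(x)-\psi(y)\big).$$
Put $D_x=\sum_{y\sim x}(\psi(x)-\psi(y))^2$, so that $\sum_xD_x\le2\mathcal E(\psi)$.

Each of the two families of weights, $q_s(x)$ and $I_{xy}$, is nonnegative and has sum at most 1. So the square of the first term is at most $D_v$, and the square of the second is at most $\sum_{x\sim v}9b_x^2D_x$. When we sum the latter bound over $v$, node $x$ appears $k_x$ times, and $9k_xb_x^2\le3$. The total is thus at most $2(1+3)\sum_xD_x$. ∎

The next bound is of the same type as those in [17]. We include its short proof.

**Lemma 4.** *For $s>0$ and $x\in V$, we have $\eta(s)\le2n\sqrt s$ and $L^+_{xx}\le4/\sqrt{\mu_2}$.*

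*Proof.* Choose a connected set $W\ni x$ with $\min(n,\lceil s^{-1/2}\rceil)$ nodes, and let $f$ have mean zero. Any node of $W$ is joined to $x$ by a path of at most $s^{-1/2}$ links. So $f(x)$ is within $s^{-1/4}\sqrt{\mathcal E(f)}$ of the average of $f$ on $W$. That average is zero if $W=V$, and otherwise has absolute value at most $s^{1/4}\|f\|_2$. Therefore
$$f(x)^2\le2s^{-1/2}f^T(L+s)f.$$
Taking $f=(L+s)^{-1}(e_x-\nu)$ gives
$$\sum_{i\ge2}\frac{\psi_i(x)^2}{\mu_i+s}\le\frac2{\sqrt s}.$$
Summing over $x$ proves the first claim. For the second, take $s=\mu_2$ and use $1/\mu_i\le2/(\mu_i+\mu_2)$. ∎

**Lemma 5.** *We have $0\le1/\operatorname{cap}_s(v)-1/\operatorname{cap}_{s,R}(v)\le2/(sR)$.*

*Proof.* The first inequality is immediate. Put $c=\operatorname{cap}_s(v)$ and $t=c/(sR)$. If $t\ge1/2$, then $1/c\le2/(sR)$ and we are done.

Otherwise, let $F$ be the minimizer. It takes values in $[0,1]$, and $(L_v+s)F$ is supported on $A_v$. Thus $c=\mathbf 1^T(L_v+s)F=s\sum_xF(x)$, and the set $\{F>t\}$ has at most $R$ nodes. Its component containing $A_v$ lies within distance $R$ of $v$. The function equal to $(F-t)/(1-t)$ on that component, and zero elsewhere, shows that $\operatorname{cap}_{s,R}(v)\le c/(1-t)^2$. The difference of reciprocals is therefore at most $2t/c=2/(sR)$. ∎

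*Proof of Theorem 1.* We first compare $\rho_0$ with $\rho_s$. The vectors $q_0$ and $q_s$ are probability vectors on $A_v$, so
$$(\xi_s^v)^Tf_0=\rho_0(v)+f_s^T(L-L_v)f_0,\qquad (\xi_0^v)^Tf_s=\rho_s(v)+f_0^T(L-L_v)f_s.$$
The last terms are equal. Subtracting, and expanding in the eigenvectors of $L$, gives the exact identity
$$\rho_0(v)-\rho_s(v)=(\xi_0^v)^TQ\,\xi_s^v,\qquad Q=\sum_{i\ge2}\frac{s}{\mu_i(\mu_i+s)}\psi_i\psi_i^T.$$

The matrix $Q$ is positive semidefinite and has trace $S=S(s)$. Applying Lemma 3 to each $\psi_i$ gives, for $s'\in\{0,s\}$,
$$\sum_v(\xi_{s'}^v-e_v)^TQ\,(\xi_{s'}^v-e_v)\le16\,\eta(s).$$
Expand the identity around $e_v$ and use the Cauchy–Schwarz inequality. For every $s>0$, we obtain
$$\sum_v\big|\rho_0(v)-\rho_s(v)-Q_{vv}\big|\le8\sqrt{\eta(s)S(s)}+16\,\eta(s).\tag{4}$$

Next we bound $\bar f$. Take $\psi=L^+e_j$. It has mean zero, $\mathcal E(\psi)=L^+_{jj}$, and $f_0^v(j)=\psi^T\xi_0^v$. By Lemmas 3 and 4,
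$$|\bar f(j)|=\Big|\frac1n\sum_v\big(\psi^T\xi_0^v-\psi(v)\big)\Big|\le\omega:=8\,n^{-1/2}\mu_2^{-1/4}.\tag{5}$$
By (3), it follows that $|\bar l/\bar k-n\bar\rho|\le n\omega+1$.

It remains to add the errors.

- Since $1/\mu_2\le1/s+S\le n+S$, we have $n\omega+1\le8n^{-1/4}(n+S)+1\le9\varepsilon(n+S)$.
- By Lemma 4, the right side of (4) is at most $(4\sqrt2+32)\,\varepsilon(n+S)$.
- By (2) and Lemma 5, replacing $\sum_v\rho_s(v)$ with $\sum_v1/\operatorname{cap}_{s,R}(v)$ costs at most $1/s+2n/(sR)\le3\varepsilon n$.

The total is less than $50\varepsilon(n+S)$. ∎

**Large Networks.** Consider networks $G_n$ with $n\to\infty$ that *converge locally* to a random rooted graph with root $o$ [18]. This means that, for each radius, the ball around a uniform node converges in distribution to the ball around $o$. Suppose also that the average degrees have a finite limit, which we again call $\bar k$.

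Let $\operatorname{cap}(o)$ be the infimum of $\mathcal E_o(f)$ over finitely supported $f$ equal to 1 on $A_o$. Define
$$\kappa=\mathbb E\frac1{\operatorname{cap}(o)}\in(0,\infty],\qquad\sigma^+=\lim_{t\downarrow0}\ \limsup_{n\to\infty}\ \frac1n\sum_{0<\mu_i\le t}\frac1{\mu_i}.$$
Define $\sigma^-$ in the same way with $\liminf$. The condition $\sigma^+=0$ is uniform integrability of the inverse eigenvalues. It is the same for both walks, because their eigenvalues differ by a factor of at most 3.

**Theorem 2.** *For either walk,*
$$\limsup_{n\to\infty}\frac{\bar l}n=\bar k(\kappa+\sigma^+),\qquad\liminf_{n\to\infty}\frac{\bar l}n=\bar k(\kappa+\sigma^-).$$
*In particular, $\bar l/n\to\bar k\kappa<\infty$ if and only if $\sigma^+=0$.*

*Proof.* Fix $\varepsilon$ in Theorem 1. The quantity $1/\operatorname{cap}_{s,R}(v)$ is a bounded function of a ball, so its average over $v$ converges to $\mathbb E[1/\operatorname{cap}_{s,R}(o)]$. As $\varepsilon\downarrow0$, this increases to $\kappa$ by monotone convergence.

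For all $s,t>0$,
$$\frac s{s+t}\sum_{0<\mu_i\le t}\frac1{\mu_i}\ \le\ S(s)\ \le\sum_{0<\mu_i\le t}\frac1{\mu_i}+\frac{ns}{t^2}.$$
Hence $\limsup_nS(s)/n\to\sigma^+$ and $\liminf_nS(s)/n\to\sigma^-$ as $s\downarrow0$. Letting $n\to\infty$ and then $\varepsilon\downarrow0$ in Theorem 1 proves both formulas, including when their values are infinite.

If $\sigma^+<\infty$, Theorem 1 with a fixed $\varepsilon$ gives $\bar l=O(n)$, so $\kappa<\infty$. The last claim follows. ∎

### 2.4 Number of Covered Nodes

For the pure walk, the following limit has the form familiar from [5,9]. Here it needs only ordinary local convergence and the condition of Theorem 2, and it includes the avoiding walk.

**Theorem 3.** *In the setting of Theorem 2, suppose that $\sigma^+=0$ and $\bar k=\mathbb Ek_o$. For every $t>0$ and every $k$,*
$$\frac{C_k^{\lfloor tn\rfloor}}n\longrightarrow\mathbb E\Big[\big(1-e^{-t\operatorname{cap}(o)/\bar k}\big)1_{k_o=k}\Big].$$
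*The same holds for $C^{\lfloor tn\rfloor}/n$ without the indicator.*

*Proof.* Fix $\theta>0$, and put $z=\theta/d$ and $\rho=\rho_0(v)$. We first show that, uniformly in $v$ and for a uniform source,
$$\mathbb E\,\zeta^{\tau_v}=\frac1{1+\theta\rho}+o(1).\tag{6}$$
If $\rho=0$, then $A_v=V$ and this is trivial, so assume $\rho>0$.

Use Lemma 1 with $c\equiv z\zeta=1-\zeta$, and put $U=1-\phi$. Then $\mathbb E_x\zeta^{\tau_v}=U(x)+O(z)$. With $m_x=z\zeta a_x$, the function $U$ minimizes
$$W(f)=f^TL_{v,z}f+\sum_xm_xf(x)^2$$
subject to $f=1$ on $A_v$. It takes values in $[0,1]$, and $W(U)=\sum_xm_xU(x)\le\theta$. Also, $f^TL_{v,z}f=(1+O(z))\mathcal E_v(f)$ and $m_x=(1+O(z))\theta k_x/d$.

The condition $\sigma^+=0$ forces $n\mu_2\to\infty$. So any $f$ with $\mathcal E_v(f)=O(1)$ has variance at most $\mathcal E(f)/(n\mu_2)=o(1)$ under $\nu$. The degrees converge in distribution and in mean, so they are uniformly integrable. If in addition $0\le f\le1$, it follows that
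$$\sum_xm_xf(x)^i=\theta(\nu^Tf)^i+o(1),\qquad i=1,2.$$
In particular, $W(U)=\theta u+o(1)$, where $u=\nu^TU$.

By Lemma 2, $U^TL_vf_0=1-u$ and $\mathcal E_v(f_0)=\rho$. The Cauchy–Schwarz inequality gives
$$W(U)\ge\frac{(1-u)^2}\rho+\theta u^2-o(1)\ge\frac\theta{1+\theta\rho}-o(1).$$

For the reverse bound, take $f=(1+\theta f_0)/(1+\theta\rho)$. This function equals 1 on $A_v$ and is at most 1 everywhere. Its mean is $1/(1+\theta\rho)$, and $\mathcal E_v(f)=\theta^2\rho/(1+\theta\rho)^2\le\theta$. Taking its positive part does not increase its energy, and changes its mean by at most its standard deviation, which is $o(1)$. Thus $W(U)\le W(f_+)\le\theta/(1+\theta\rho)+o(1)$. This proves (6).

By (2), (4) and Lemmas 4 and 5, the average of $|\rho_0(v)-1/\operatorname{cap}_{s,R}(v)|$ tends to zero when $n\to\infty$ and then $\varepsilon\downarrow0$. Hence, for uniform $v$, the pair $(k_v,\rho_0(v))$ converges in distribution to $(k_o,1/\operatorname{cap}(o))$. By (6) and the continuity theorem for Laplace transforms, $(k_v,\tau_v/d)$ converges to $(k_o,Y/\operatorname{cap}(o))$, where $Y$ is an independent exponential variable of mean 1. The result follows. ∎

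### 2.5 Analytical Evaluation

We now evaluate the formulas on the families considered in [1]. For random networks, limits are in probability.

By Cheeger's inequality, conductance bounded away from zero implies $\sigma^+=0$. Summing over dyadic intervals gives a weaker sufficient condition: for some constants $c,c'>0$ and all $t>0$,
$$\#\{i\ge2:\mu_i\le t\}\le c\,n\,t^{1+c'}.\tag{7}$$

**Locally Tree-like Networks.** Suppose that the local limit is a tree, and let $Z=\sum_{x\sim o}(k_x-1)$ be the number of nodes at distance two from $o$. For the avoiding walk,
$$\operatorname{cap}(o)=Z.\tag{8}$$

To see this, put $I(y)=1$ at distance two, and $I(y')=I(y)/(k_y-1)$ for each child $y'$ of a node $y$ at distance at least two. Let $f=1$ on $A_o$ and $f(y)=I(y)/k_y$ elsewhere. With the resistances $r^o$, the current entering $y$ from its parent is exactly $I(y)$. So $f$ is harmonic outside $A_o$, and it tends to zero uniformly with the distance. By the maximum principle it is the limit of the minimizers on growing balls. Its total current is $Z$, which proves (8).

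Thus $\bar l/n\to\bar k\,\mathbb E[1/Z]$ whenever $\sigma^+=0$, even if neighboring degrees are correlated.

**Networks with Independent Degrees.** We formalize the assumptions of [1] as follows. The local limit is a tree with independent degrees, with law $p_k$ at the root and $P(k)=kp_k/\bar k$ elsewhere, where $\bar k=\sum_kkp_k$. In place of good conductance, we require only $\sigma^+=0$.

By the *mean-field estimate* we mean the large-network form of the recursions of [1], obtained by putting $l=tn$ and replacing differences with derivatives. Let $y_k$ and $x_k$ be the unvisited and uncovered fractions of the nodes of degree $k$. The equations are
$$y_k'=-\frac{\alpha k}{\bar k}y_k,\qquad x_k'=kx_k\frac{\sum_j(j-1)p_jy_j'}{\sum_jjp_jy_j},\qquad x_k(0)=y_k(0)=1.$$
Here $\alpha=1-1/\bar k$ for the pure walk and $\alpha=1$ for the avoiding walk. Their solution has
$$x_k(t)=\Big(\sum_jP(j)e^{-\alpha(j-1)t/\bar k}\Big)^k=\mathbb E\big[e^{-\alpha tZ/\bar k}\mid k_o=k\big].$$
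The estimate of $\bar l/n$ is therefore
$$\ell_{\rm mf}=\int_0^\infty\sum_kp_kx_k(t)\,dt=\frac{\ell_0}\alpha,\qquad\text{where }\ \ell_0=\bar k\,\mathbb E[1/Z].$$

**Theorem 4.** *Under these assumptions, let the minimum degree be $\delta\ge3$, and put $\ell=\lim\bar l/n$.*

*(a) For the avoiding walk, the mean-field coverage and search length are asymptotically exact.*

*(b) For the pure walk,*
$$\ell_{\rm mf}<\ell\le\Big(1+\frac1{\delta(\delta-2)}\Big)\ell_{\rm mf},$$
*with equality on the right for $\delta$-regular networks.*

*(c) Let $K$ have law $P$, and put $u=1/(K-1)$ and $\vartheta=\mathbb Eu$. For the pure walk,*
$$1\le\frac{\ell_0/(1-\vartheta)}{\ell}\le1+\frac{\operatorname{Var}u}{(1-\vartheta)^2}.$$

*Proof.* Part (a) follows from (8) and Theorems 2 and 3.

For the pure walk, $\operatorname{cap}(o)=\beta_1+\dots+\beta_Z$. Here $\beta_i$ is the conductance to infinity through the $i$th link leaving $A_o$. These variables are independent, identically distributed and independent of $Z$. By the series and parallel laws, their common law satisfies
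$$\frac1\beta\overset{\rm law}=1+\frac1{\beta_1+\dots+\beta_{K-1}}.\tag{9}$$
Comparison with the $\delta$-regular tree gives $(\delta-2)/(\delta-1)\le\beta<1$.

Put $\bar\beta=\mathbb E\beta$. Jensen's inequality and the inequality between arithmetic and harmonic means give
$$\ell_0/\bar\beta\le\ell\le\ell_0\,\mathbb E[1/\beta].\tag{10}$$
The latter inequality, applied to (9), gives $\mathbb E[1/\beta]\le1+\vartheta\,\mathbb E[1/\beta]$. Hence $\mathbb E[1/\beta]\le1/(1-\vartheta)$ and $\bar\beta\ge1-\vartheta$. Concavity of $x/(1+x)$ in (9) gives
$$\bar\beta\le\mathbb E\frac{\bar\beta}{\bar\beta+u}<\mathbb E\frac1{1+u}=1-\frac1{\bar k}.\tag{11}$$

Together with (10), this proves $\ell>\ell_{\rm mf}$. Since $\vartheta\le\frac\delta{\delta-1}\mathbb E[1/K]=\frac{\delta}{(\delta-1)\bar k}$ and $\bar k\ge\delta$,
$$\frac\ell{\ell_{\rm mf}}\le\frac{1-1/\bar k}{1-\delta/((\delta-1)\bar k)}\le\frac{(\delta-1)^2}{\delta(\delta-2)}.$$
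In the regular case $\beta=(\delta-2)/(\delta-1)$, and equality holds. This proves (b).

For (c), put $y=\bar\beta+\vartheta\ge1$. By (11),
$$1\le\mathbb E\frac1{\bar\beta+u}=\frac1y+\frac1{y^2}\,\mathbb E\frac{(u-\vartheta)^2}{\bar\beta+u}\le\frac1y+\frac{\operatorname{Var}u}{y^2(1-\vartheta)}.$$
Thus $\bar\beta\le1-\vartheta+\operatorname{Var}u/(1-\vartheta)$. Part (c) now follows from (10). ∎

Part (c) gives a simple correction to [1]: replace the backtracking probability $1/\bar k$ with $\sum_kP(k)/(k-1)$. The corrected estimate still uses only the degree distribution, and it is exact in the regular case.

**Erdős–Rényi Networks.** Fix a mean degree greater than 1, and consider the pure walk on the giant component. Its local limit is the Poisson branching tree conditioned to be infinite, and its average degree converges to the mean root degree [19]. Its conductance tends to zero, so we verify (7) instead.

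By [20, Theorem 4.2], there is a constant $a>0$ such that, with probability tending to one, the giant component has a subgraph $B$ with these properties:

- $B$ has conductance at least $a$.
- For every $h$, at most $|E|e^{-ah}$ components of its complement are incident with $h$ or more links.
- Each node of $B$ is adjacent to at most $1/a$ of these components.

Given $h\ge1$, consider the functions that sum to zero on $B$ and vanish on all components incident with more than $h$ links. They form a space of codimension at most $1+O(ne^{-ah/2})$. For such a function $f$, Cheeger's inequality gives $\sum_Bf^2=O(\mathcal E(f))$.

Each remaining component $D$ has at most $h$ nodes. If it is attached at $x\in B$, then $\sum_Df^2\le2hf(x)^2+2h^2\mathcal E_D(f)$, where $\mathcal E_D$ is the energy of the links incident with $D$. Summing gives $\|f\|_2^2=O(h^2\mathcal E(f))$.

By the Courant–Fischer theorem, there are $O(ne^{-c/\sqrt t})$ nonzero eigenvalues below $t$, for some $c>0$. So (7) holds, and $\bar l/n\to\bar k\kappa<\infty$.

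**Preferential Attachment Networks.** With at least two links per new node, these networks have conductance bounded away from zero [21] and converge locally to the Pólya point tree [22,23]. Both facts persist when loops are erased and parallel links are merged. Theorems 2 and 3 therefore give the search length and coverage of the pure walk, with $\operatorname{cap}(o)$ evaluated on that tree. This accounts for the degree correlations that [1] leaves out.

**Toroidal Networks.** Consider the pure walk on a torus of dimension $D\ge3$, with one side $N$ and $D-1$ sides $N'\le N$. Let $N'\to\infty$ and $N/(N')^{D-1}\to c<\infty$. The local limit is $\mathbb Z^D$.

Let $\Gamma_D$ be the expected number of visits of the walk on $\mathbb Z^D$ to its starting point. The Green function equals $\Gamma_D-1$ at every neighbor of the origin. Dividing by this value gives the equilibrium potential outside $A_o$, so $\operatorname{cap}(o)=2D/(\Gamma_D-1)$.

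The eigenvectors that vary only along the long side contribute
$$\frac1n\sum_{j=1}^{N-1}\frac1{4\sin^2(\pi j/N)}=\frac{N^2-1}{12n}\longrightarrow\frac c{12}.$$
The terms of this sum with eigenvalue above a fixed $t$ total $o(1)$. All other nonzero eigenvalues are at least $16/(N')^2$. For $t\ge16/(N')^2$, the number of eigenvalues below $t$ is at most $(1+N\sqrt t)(1+N'\sqrt t)^{D-1}=O(nt^{D/2})$, so these other eigenvalues satisfy (7). Hence $\sigma^\pm=c/12$, and
$$\frac{\bar l}n\longrightarrow\Gamma_D-1+\frac{Dc}6.$$

With equal sides, $c=0$. The tabulated values of $\Gamma_D$ [24] then give $0.1563$ for $D=5$ and $0.0786$ for $D=8$, the two dimensions tested in [1]. The mean-field estimates are $10/81\approx0.1235$ and $16/225\approx0.0711$.

As $c$ varies, the local limit stays the same while the search length changes. So no formula based only on balls of bounded radius can replace Theorem 1.

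## 3. Duration of Searches by Random Walks

Searches now arrive as a Poisson process of rate $\gamma$. A search is processed at every node that it reaches, including the first and the last. Node $j$ serves requests in order of arrival, with independent exponential service times of mean $T_j$.

### 3.1 Load on Nodes

Let $\lambda_j$ be $\gamma$ times the expected number of times that a search is processed at $j$. In [1], the load is taken to be proportional to degree because the walk is assumed to be near equilibrium. That assumption turns out to be unnecessary.

**Theorem 5.** *There is an absolute constant $c_0$ such that, on every connected network, for either walk and every node $j$,*
$$\Big|\frac{\lambda_j}{\gamma k_j}-\frac{\bar l}d\Big|\le c_0\,n^{-1/4}\Big(1+\frac{\bar l}d\Big).$$

*Proof.* The ratio $\lambda_j/\gamma$ is $M_j$ plus the probability that the search ends at $j$. This probability is at most $(k_j+1)/n$. By (3) and (5), both $\lambda_j/(\gamma k_j)$ and $\bar l/d$ are within $\omega+3/n$ of $\bar\rho$.

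To bound $\omega$, apply (4) with $s=1$. Since $\rho_1\ge0$ and $\eta(1)\le n$,
$$n\bar\rho\ge S(1)-8\sqrt{nS(1)}-16n\ge S(1)/2-48n.$$
Therefore $1/\mu_2\le1+S(1)\le97n(1+\bar\rho)$, which gives
$$\omega\le26\,n^{-1/4}(1+\bar\rho)^{1/4}.$$
Combining this with $\bar\rho\le\bar l/d+\omega$ shows that $1+\bar\rho=O(1+\bar l/d)$, with an absolute constant. The result follows. ∎

In the setting of Theorem 2, $\liminf\bar l/d\ge\kappa>0$. So, whatever the value of $\sigma^+$, and uniformly in $j$,
$$\lambda_j=\big(1+O(n^{-1/4})\big)\frac{\gamma\,\bar l\,k_j}d.\tag{12}$$

### 3.2 Average Search Duration and Load Limit

The route of a search depends on its destination, so we need the multiclass form of Jackson's theorem. Take the class of a search to be its destination together with its previous node. Routing is then Markovian, and service rates do not depend on the class.

By the product-form theorem [25,26], such a network has a stationary regime exactly when $\lambda_jT_j<1$ for all $j$. In that regime, node $j$ holds $\lambda_jT_j/(1-\lambda_jT_j)$ searches on average.

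By (12), the load limit is
$$\gamma_o=\big(1+O(n^{-1/4})\big)\frac{d}{\bar l\,\max_jk_jT_j}.$$
If $\gamma/\gamma_o$ is bounded away from 1 from below, Little's law and (12) give the average search duration:
$$T_r=\frac1\gamma\sum_j\frac{\lambda_jT_j}{1-\lambda_jT_j}=\big(1+O(n^{-1/4})\big)\sum_j\Big(\frac d{\bar l\,k_jT_j}-\gamma\Big)^{-1}.$$

These agree, up to the stated error, with the queuing expressions of [1]. They now hold along every locally convergent sequence with convergent finite average degree, provided that the true search length is used. Theorems 1 and 2 supply that length.

## 4. Conclusions

On any connected network, the average search length with one-hop replication splits into a local capacity term and a low-eigenvalue term. This split determines when local information is enough to predict performance, and how far the mean-field model can be from the truth. The proportionality of load to degree holds even when local prediction fails.

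The constants in Theorems 1 and 5 are worst-case values and are too large for numerical use at practical network sizes. Estimates (4) and (5) retain the actual spectrum and can be much sharper. Our analysis of the avoiding walk excludes nodes of degree one or two, and Lemma 3 is specific to replication over one hop. Removing these two restrictions is left for future work.
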